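\documentclass[12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ss}{\operatorname{SS}}
\newcommand{\Si}{\operatorname{SS}^{\infty}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RG}{R\Gamma}
\newcommand{\shk}{\mathscr{K}}
\newcommand{\shc}{\mathscr{C}}
\newcommand{\shf}{\mathscr{F}}
\newcommand{\shl}{\mathscr{L}}
\newcommand{\Hm}{\mathcal{H}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
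\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Topology of microsupports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which subsets of a cosphere bundle are, up to an ambient
homeomorphism, the microsupport or a truncated microsupport of a bounded
complex of sheaves. When the base has dimension at least three, they are
exactly the closed sets without isolated points. We also show that on a
compact manifold every bounded complex can be approximated by complexes
whose microsupport is a totally disconnected set of rays.
\end{abstract}

\section{Introduction}

Let $X$ be a real manifold of dimension $n\ge2$ and let $F$ be a bounded
complex of sheaves on $X$. The basic constraint on the microsupport of $F$
is the involutivity theorem of Kashiwara and Schapira \cite{KS}.
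Kashiwara, Monteiro Fernandes and Schapira \cite{KMS2} proved a weak form
of it for the truncated microsupports $\Ss_k(F)$, and deduced that
subanalytic sets of dimension less than $n$ are negligible in them.
Guillermou and Viterbo \cite{GV} strengthened involutivity to a property,
$\gamma$-coisotropy, which is invariant under symplectic homeomorphisms.
For the sheaves attached to limits of exact Lagrangians there are also
topological results: when the reduced microsupport is compact, it is
connected \cite{AGIV} and the cohomology of the base injects into its
cohomology \cite{AHV}.

One might therefore expect the image of a microsupport in the cosphere
bundle $S^*X$ to contain something like a Legendrian submanifold, or at
least a curve. We show that for $n\ge3$ the only topological constraint is
the absence of isolated points. Every closed subset of $S^*X$ without
isolated points becomes a microsupport after an arbitrarily small
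homeomorphism of $S^*X$. More generally, every finite increasing sequence of
such sets becomes the sequence of truncated microsupports of a single
complex (Theorem \ref{th:main}). This is false for $n=2$
(Proposition \ref{pro:surface}).

Totally disconnected microsupports are in fact dense. If $X$ is compact and
$Z$ is closed in $S^*X$, then one totally disconnected compact set, lying
near $Z$, carries approximations of all the complexes microsupported in
$Z$, to a prescribed precision (Theorem \ref{th:approx}). As an application
we obtain topologically standard Cantor sets which are non-displaceable in
the sense of contact geometry (Corollary \ref{cor:contact}).

The proofs rest on the observation that the microsupport does not see the
components of a differential which strictly shrink supports
(Lemma \ref{lem:blocks}). This allows us to replace a Legendrian by a chain
of small disjoint ones, and to iterate. The geometric pattern is that of
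Antoine's necklace \cite{An}. The algebra was suggested by the relations
$1+ab$ attached to Legendrian Hopf links (see \cite{EL}), by Guillermou's
doubling construction \cite{Gu} and by the Eilenberg swindle. Our lenses are
a variant of those of \cite{GV}. Approximation by iterated cones of
cotangent fibers is studied in \cite{ABC,GVZ}. The passage from Cantor sets
to arbitrary closed sets uses the taming theorems of McMillan \cite{Mc} and
Bryant \cite{Br}.

\section{Notations and review}

Our notations for sheaves are those of \cite{KS}. We fix a field $\kk$ and
a connected complete Riemannian manifold $X$ of dimension $n\ge2$. Stalks
are not assumed to be finite dimensional.

Let $\pi\colon S^*X\to X$ be the bundle of rays of $T^*X$. We identify it
with the unit tangent bundle by $\theta\mapsto-\langle\theta,\cdot\rangle$,
and we write $S_x$ for its fiber at $x$ and $g_t$ for the geodesic flow. We
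give $S^*X$ the Sasaki metric, so that it is complete and $\pi$ is
$1$-Lipschitz. Hausdorff measures are denoted by $\Hm^s$. A \emph{Cantor
set} is a non-empty totally disconnected compact metric space without
isolated points. Any two Cantor sets are homeomorphic.

Let $F\in D^b(\kk_X)$ and $k\in\Z$. The truncated microsupport $\Ss_k(F)$
is the closure of the set of covectors $d\varphi(x)$, where $\varphi$ is a
smooth function vanishing at $x$ and $H^j_{\{\varphi\ge0\}}(F)_x\neq0$ for
some $j\le k$. By \cite[\S3]{KMS1}, a point $p$ lies outside $\Ss_k(F)$
exactly when $F$ is isomorphic in $D^b(\kk_X;p)$ to an object of
$D^{\ge k+1}(\kk_X)$. The sets $\Ss_k(F)$ increase with $k$, are empty for
$k\ll0$ and equal $\Ss(F)$ for $k\gg0$. We write $\Si_k(F)$ and $\Si(F)$
for the corresponding closed subsets of $S^*X$.

The set $\Si(F)$ is empty if and only if $F$ has locally constant
cohomology. If $D$ is a closed domain with smooth boundary, $\Si(\kk_D)$
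consists of the inward conormals, which we have identified with the outward
unit normals. For a family $(F_i)$ in a fixed bounded range of degrees,
\begin{equation}\label{eq:sum}
\Si\Bigl(\bigoplus_iF_i\Bigr)\subset\overline{\bigcup_i\Si(F_i)}
\end{equation}
(\cite[Exercise V.7]{KS}, \cite[Proposition 3.4]{GV}).

Let $Y$ be a compact manifold. For $\shk\in D^b(\kk_{X\times Y})$ and
$F\in D^b(\kk_Y)$, set $\shk\circ F=Rq_{1!}(\shk\otimes q_2^{-1}F)$, where
$q_1,q_2$ are the projections. Let $\shk_y$ be the restriction of $\shk$ to
$X\times\{y\}$. Suppose that $\xi\ne0$ for every non-zero covector
$(\xi,\zeta)$ of $\Ss(\shk)$. Then
\cite[Propositions 5.4.4 and 5.4.14]{KS} give
\begin{equation}\label{eq:comp}
\Ss(\shk\circ F)\subset\{\xi\,;\ (\xi,\zeta)\in\Ss(\shk)\text{ and }
-\zeta\in\Ss(F)\text{ for some }\zeta\}.
\end{equation}

Assume now that $X$ is compact, and let $\Delta$ be the diagonal of
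$X\times X$. For $a\ge0$ set $K_a=\kk_{\{\dist\le a\}}$ and
$T_aF=K_a\circ F$. The stalk of $T_aF$ at $x$ is the cohomology of $F$ on
the closed ball $\overline B(x,a)$. Let $a>0$ be less than the injectivity
radius. At the point $(\exp_y(a\theta),y)$, $\theta\in S_y$, the inward
conormal $(\xi,\zeta)$ of $\{\dist\le a\}$ satisfies
\begin{equation}\label{eq:geod}
\R_{>0}\,\xi=g_a\theta,\qquad \R_{>0}\,(-\zeta)=\theta\qquad\text{in }S^*X.
\end{equation}
In particular $\Si(T_aF)\subset g_a(\Si(F))$.

The restriction $K_a\to\kk_\Delta$ defines $\tau_a(F)\colon T_aF\to F$. A
morphism is an \emph{$\eps$-isomorphism} if its cone $C$ satisfies
$\tau_\eps(C)=0$. This is the notion of proximity which underlies the
interleaving distance of \cite{KS2,PS}.

\section{Cell complexes}

In this section and the next, $Y$ is a compact manifold. In the
applications it will be a point or $X$ itself.

A \emph{cell} is a compact subset $A$ of $X\times Y$ all of whose slices
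$A_y\subset X$ are empty or homeomorphic to a closed ball of some dimension.
For two cells, we write $B\ll A$ if there is $\delta>0$ such that $A_y$
contains the $\delta$-neighborhood of $B_y$ for all $y$.

We consider graded vector spaces $W=\bigoplus_\alpha W_\alpha$, where the
sum is finite, each $W_\alpha$ lies in a single degree, and each index
$\alpha$ is given a cell $A_\alpha$. A linear map between two such spaces is
\emph{admissible} if its component from $\alpha$ to $\beta$ vanishes unless
$A_\beta\subset A_\alpha$. It is \emph{strict} if this component vanishes
unless $A_\beta\ll A_\alpha$.

\begin{definition}
A \emph{cell complex} is a space $W$ as above with an admissible
differential $d$. A \emph{block decomposition} of $W$ is a partition of the
indices, giving $W=\bigoplus_bW_b$, such that the diagonal parts
$d_b\colon W_b\to W_b$ of $d$ satisfy $d_b^2=0$ and $d-\bigoplus_bd_b$ is
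strict. The cell complexes $(W_b,d_b)$ are called the \emph{blocks}.
\end{definition}

Using the restriction morphisms $\kk_{A_\alpha}\to\kk_{A_\beta}$, a cell
complex defines a bounded complex of sheaves
$$|W|=\bigoplus_\alpha\kk_{A_\alpha}\otimes W_\alpha$$
on $X\times Y$, functorially for admissible morphisms of complexes. For
$y\in Y$, let $W(y)$ be the quotient complex of $W$ obtained by discarding
the indices whose cell has empty slice at $y$. The remaining slices are
balls, so
\begin{equation}\label{eq:slice}
\RG(X;|W|_y)\simeq W(y).
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $W$ be a cell complex with blocks $W_b$. For every $F\in D^b(\kk_Y)$,
$$\Si(|W|\circ F)=\bigcup_b\Si(|W_b|\circ F).$$
\end{lemma}

\begin{proof}
Choose one $\delta$ which works for all the relations
$A_\beta\ll A_\alpha$. Let $B\subset X$ be an open ball of diameter less
than $\delta$. We argue on $B\times Y$.

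The sets $Y_\alpha=\{y\,;\ B\times\{y\}\subset A_\alpha\}$ are closed, and
$A_\beta\subset A_\alpha$ implies $Y_\beta\subset Y_\alpha$. We therefore
have an exact sequence of complexes of sheaves
$$0\to\bigoplus_\alpha\kk_{A_\alpha\setminus(B\times Y_\alpha)}\otimes W_\alpha
\to|W|\to\bigoplus_\alpha\kk_{B\times Y_\alpha}\otimes W_\alpha\to0.$$
The last complex is an inverse image from $Y$, so its composition with $F$
is constant on $B$. Hence, over $B$, the set $\Si(|W|\circ F)$ is determined
by the first complex.

If $A_\beta\ll A_\alpha$, then $A_\beta\cap(B\times Y)\subset B\times Y_\alpha$,
and the morphism
$\kk_{A_\alpha\setminus(B\times Y_\alpha)}\to\kk_{A_\beta}$ is zero. So the
first complex is unchanged when $d$ is replaced by $\bigoplus_bd_b$.
\end{proof}

Let $c\in X$, and let $f$ be a positive smooth function on $S_c$ which is
less than the injectivity radius at $c$. We set
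$$D(f)=\{\exp_c(r\theta)\,;\ \theta\in S_c,\ 0\le r\le f(\theta)\}.$$
For $S\subset S_c$, let $\Lambda(f,S)\subset S^*X$ be the set of outward
unit normals of $D(f)$ at the points $\exp_c(f(\theta)\theta)$,
$\theta\in S$. This normal is determined by the jet
$(\theta,f(\theta),df(\theta))$, and these jets are local coordinates on
$S^*X$.

\begin{definition}
A \emph{lens of degree $s$} is a cell complex $L=[V^+\to V^-]$ in degrees
$s,s+1$, whose differential is bijective and whose two cells are
$D(f^+)\times T$ and $D(f^-)\times T$. Here $f^+\ge f^-$ are functions as
above on the same sphere $S_c$, and $T$ is closed in $Y$. With
$S=\supp(f^+-f^-)$, the \emph{rim} of $L$ is the compact set
$\Lambda(f^+,S)\cup\Lambda(f^-,S)$.
\end{definition}

For a lens $L$, the object $|L|\circ F$ is the tensor product of
$\kk_{D(f^+)\setminus D(f^-)}$ with a constant complex. It vanishes near the
points $\exp_c(f^\pm(\theta)\theta)$ with $\theta\notin S$. Therefore
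\begin{equation}\label{eq:rim}
\Si(|L|\circ F)\text{ is contained in the rim of }L.
\end{equation}
Note also that a relation $\ll$ involving a cell $D(f)\times T$, on either
side, persists under a uniformly small change of $f$.

\section{Necklaces}

Let $(\chi_i)_{1\le i\le N}$, $N\ge2$, be a smooth partition of unity on
some manifold. Indices are read modulo $N$. Set
$$b_i=-2+\sum_{j=1}^{i-1}\Bigl(\chi_j-\frac1N\Bigr),\qquad a_i=b_i+\chi_i.$$
These functions take their values in $[-3,-1]$, and for all $i$, including
$i=N$,
\begin{equation}\label{eq:ab}
a_i-b_i=\chi_i\ge0,\qquad a_i-b_{i+1}=1/N>0.
\end{equation}

For a vector space $P$ with an endomorphism $\lambda$, let $R(P,\lambda)$ be
the complex $\bigoplus_iPe_i\to\bigoplus_iPv_i$ in degrees $0,1$ given by
$$d(qe_i)=qv_i-qv_{i+1}\quad(i<N),\qquad d(qe_N)=qv_N-\lambda(q)v_1.$$
Its cocycles of degree $0$ are the sums $\sum_iqe_i$ with
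$q\in\Ker(1-\lambda)$, and $H^1\simeq\Coker(1-\lambda)$.

The next lemma replaces a lens by a chain of small lenses.

\begin{lemma}\label{lem:necklace}
Let $W$ be a cell complex with a block decomposition, and let
$\ell\colon W\to W^\flat$ be a strict morphism of cell complexes. Let $L$ be
a block which is a lens of degree $2m$ or $2m+1$. Let $U$ be an open
neighborhood of its rim, $\Sigma$ a finite union of $(n-1)$-dimensional
submanifolds of $S^*X$, and $\delta>0$.

Then there are a cell complex $\widetilde W$ with a block decomposition, an
admissible morphism $\iota\colon W\to\widetilde W$ and a strict morphism
$\tilde\ell\colon\widetilde W\to W^\flat$ with $\tilde\ell\iota=\ell$, such
that:
\begin{enumerate}
\item the blocks of $W$ other than $L$ are blocks of $\widetilde W$, and each
remaining block is either a lens of degree $2m$ or $2m+1$, or defines an
acyclic complex of sheaves;
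\item the rims of the new lenses are pairwise disjoint, have diameter less
than $\delta$ and lie in $U\setminus\Sigma$;
\item the new summands have degrees in $[2m,2m+2]$, and their cells are
contained in the larger cell of $L$;
\item $W(y)\to\widetilde W(y)$ is a quasi-isomorphism for every $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c,f^\pm,S,T,V^\pm$ be the data of $L$, and let $2m+\sigma$ be its
degree. Choose a partition of unity $(\chi_i)$ on $S_c$ so fine that,
whenever $\supp\chi_i$ meets $S$, each of the two sets
$\Lambda(f^\pm,\supp\chi_i)$ has diameter less than $\delta$ and lies in $U$.

\smallskip\noindent
(a) \emph{The complex.} Let $R=R(\kk,\id)[\sigma]$. For both values of
$\sigma$ one has $H^0(R)\simeq\kk$, so there are morphisms of complexes
$j\colon\kk\to R$ and $p\colon R\to\kk$ with $pj=\id$.

Write $W=L\oplus W'$ as a graded space, and let $u\colon W'\to L$ and
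$u'\colon L\to W'$ be the off-diagonal parts of $d$. We set
$$\widetilde W=(L\otimes R)\oplus W'.$$
The diagonal parts of its differential are the tensor differential of
$L\otimes R$ and the part $W'\to W'$ of $d$. The off-diagonal parts are
$(1\otimes j)u$ and $u'(1\otimes p)$. Since $R=\kk\oplus\Ker p$, this is
simply the direct sum of complexes
\begin{equation}\label{eq:split}
\widetilde W\simeq W\oplus(L\otimes\Ker p).
\end{equation}
Let $\iota$ be the inclusion of the first summand, and let $\tilde\ell$ be
the projection onto it followed by $\ell$.

\smallskip\noindent
(b) \emph{The cells.} We keep the cells of $W'$. For a small $\eta>0$, we
give $V^\pm\otimes e_i$ and $V^\pm\otimes v_i$ the cells
$$D(f^\pm+\eta a_i)\times T\quad\text{and}\quad D(f^\pm+\eta b_i)\times T$$
respectively. These cells are $\ll D(f^\pm)\times T$, so $\iota$ is
admissible. If $\eta$ is small, the maps $(1\otimes j)u$, $u'(1\otimes p)$
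and $\tilde\ell$ are strict, because $u$, $u'$ and $\ell$ are. By
\eqref{eq:ab}, the differential of $L\otimes R$ is admissible and its
components from $e_i$ to $v_{i+1}$ are strict. Hence $\widetilde W$ is a cell
complex, with a block decomposition formed by the old blocks other than $L$
and the squares
$$L_i=L\otimes[\kk e_i\to\kk v_i].$$

If $\supp\chi_i$ does not meet $S$, then at every $\theta\in S_c$ one has
$f^+=f^-$ or $a_i=b_i$. Each stalk of $|L_i|$ is then the cone of an
isomorphism, and $|L_i|$ is acyclic.

If $\supp\chi_i$ meets $S$, we subtract a small positive constant from the
two functions attached to $V^-\otimes e_i$ and $V^-\otimes v_i$. This
preserves all the relations $\ll$ obtained so far, and it makes the
components of $L_i$ from $V^+$ to $V^-$ strict. So $L_i$ can be divided into
two blocks
$$L_i^\pm=V^\pm\otimes[\kk e_i\to\kk v_i],$$
which are lenses of degrees $2m$ and $2m+1$. The rim of $L_i^\pm$ tends to
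$\Lambda(f^\pm,\supp\chi_i)$ as $\eta$ and the constant tend to $0$. We may
thus assume that it has diameter less than $\delta$ and lies in $U$.

\smallskip\noindent
(c) \emph{General position.} Let $E$ be the space of restrictions to $S_c$
of affine functions on $T_cX$. If we add the same small $h\in E$ to both
functions of one of the lenses $L_i^\pm$, everything obtained in (b) is
preserved.

Let $f$ be one of these two functions. The $1$-jets of the elements of $E$
at a given point are arbitrary, so
$(\theta,h)\mapsto\Lambda(f+h,\{\theta\})$ is a submersion from a
neighborhood of $S_c\times\{0\}$ in $S_c\times E$ to $S^*X$. The inverse
image of an $(n-1)$-dimensional submanifold has codimension $n$, hence
dimension $\dim E-1$, and its projection to $E$ has measure zero. Treating
the lenses $L_i^\pm$ one after another, we can make each rim avoid $\Sigma$
and the preceding rims.

\smallskip
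This proves (i), (ii) and (iii). The new cells, like those of $L$, have
non-empty slices exactly over $T$. Since $L$ is an acyclic complex of vector
spaces, (iv) follows from \eqref{eq:split}.
\end{proof}

\begin{proposition}\label{pro:limit}
Let $\shf$ be a class of objects of $D^b(\kk_Y)$, let $U\subset S^*X$ be
open, and let $\ell\colon W\to W^\flat$ be a strict morphism of cell
complexes. Assume that $W$ has a block decomposition in which each block
$W_b$ either is a lens with rim in $U$, or satisfies
$\Si(|W_b|\circ F)=\emptyset$ for all $F\in\shf$.

Then there are a totally disconnected compact set $K\subset U$ of Hausdorff
dimension at most $n-1$ and a factorization
$|W|\to\shk\to|W^\flat|$ of $|\ell|$ through a bounded complex of sheaves,
such that:
\begin{enumerate}
\item $\Si(\shk\circ F)\subset K$ for all $F\in\shf$;
\item $\shk$ is supported in the union of the cells of $W$;
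\item $\RG(X;|W|_y)\to\RG(X;\shk_y)$ is an isomorphism for all $y\in Y$.
\end{enumerate}
If $W$ is a single lens of degree $0$, the cohomology of $\shk$ lies in
degrees $0$ and $1$.
\end{proposition}

\begin{proof}
We construct cell complexes $W=W^0\to W^1\to\cdots$ with compatible strict
morphisms to $W^\flat$, and open sets $U=U_0\supset U_1\supset\cdots$, such
that $(W^j,U_j)$ satisfies the hypothesis.

Given $W^{j-1}$, apply Lemma \ref{lem:necklace} in turn to each of its
lenses with rim in $U_{j-1}$. We use the open set $U_{j-1}$, the number
$\delta=1/j$, and a set $\Sigma$ containing the rims already created at this
step. Call the result $W^j$. The union $\Lambda_j$ of the new rims has finite
$\Hm^{n-1}$-measure and is a finite disjoint union of compact sets of
diameter less than $1/j$. We can therefore choose an open neighborhood $U_j$
of $\Lambda_j$ such that $\overline U_j$
\begin{itemize}
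\item is contained in $U_{j-1}$,
\item is a finite disjoint union of compact sets of diameter less than $1/j$,
\item is covered by finitely many sets $O_\nu$ with
$\sum_\nu(\diam O_\nu)^{n-1+1/j}<1/j$.
\end{itemize}
Then $K=\bigcap_{j\ge1}\overline U_j$ is compact and totally disconnected,
and $\Hm^s(K)=0$ for all $s>n-1$.

Let $\shk=\varinjlim|W^j|$, the limit being taken in each degree. All the
summands descending from a lens of degree $2m$ or $2m+1$ have degrees in
$[2m,2m+2]$. So the $W^j$ are uniformly bounded, and $\shk$ is bounded. For
each $i\ge1$ there is an exact sequence
$$0\to\bigoplus_{j\ge i}|W^j|\to\bigoplus_{j\ge i}|W^j|\to\shk\to0.$$
By Lemma \ref{lem:blocks} and \eqref{eq:rim}, one has
$\Si(|W^j|\circ F)\subset\Lambda_j$ for $F\in\shf$. Composition with $F$
commutes with these direct sums, so \eqref{eq:sum} gives
$\Si(\shk\circ F)\subset\overline U_i$. This proves (i).

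Assertion (ii) follows from Lemma \ref{lem:necklace} (iii). Assertion (iii)
follows from Lemma \ref{lem:necklace} (iv) and \eqref{eq:slice}, since
cohomology on a compact set commutes with filtered inductive limits.

Finally, let $W$ be a lens of degree $0$. By \eqref{eq:split}, each $W^j$ is
an acyclic complex in degrees $0,1,2$. The stalks of $|W^j|$ are quotients of
$W^j$, so they have no cohomology in degree $2$. The same holds for $\shk$.
\end{proof}

\section{Approximation of sheaves}

\begin{theorem}\label{th:approx}
Assume that $X$ is compact. Let $Z$ be a closed subset of $S^*X$, $U$ an open
neighborhood of $Z$, and $\eps>0$. There are a totally disconnected compact
set $K\subset U$ of Hausdorff dimension at most $n-1$ and a morphism
$\shk\to\kk_\Delta$ in $D^b(\kk_{X\times X})$ with the following property.
For every $F\in D^b(\kk_X)$ with $\Si(F)\subset Z$, the object
$G=\shk\circ F$ of $D^b(\kk_X)$ satisfies:
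\begin{enumerate}
\item $\Si(G)\subset K$;
\item $G\to F$ is an $\eps$-isomorphism;
\item $G\to F$ is an isomorphism outside the $\eps$-neighborhood of $\pi(Z)$,
and it induces an isomorphism $\RG(X;G)\simeq\RG(X;F)$.
\end{enumerate}
\end{theorem}

The case $Z=S^*X$ is allowed. Then one set $K$ serves for all bounded
complexes on $X$.

\begin{proof}
Let $\shf$ be the class of those $F$ with $\Si(F)\subset Z$. We may assume
that $\pi(U)$ lies in the $\eps/2$-neighborhood of $\pi(Z)$. Choose a
partition of unity $\chi_1+\chi_2=1$ on $S^*X$ with $\supp\chi_1\subset U$
and $Z\cap\supp\chi_2=\emptyset$, and let $a_1,b_1,a_2,b_2$ be the associated
functions. Choose $\rho>0$ such that $g_\rho(\supp\chi_1)\subset U$ and
$10\rho$ is less than both $\eps$ and the injectivity radius. We shall apply
Proposition \ref{pro:limit} with $Y=X$.

\smallskip\noindent
(a) \emph{The functions.} For a smooth function $f$ on $S^*X$ with values in
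$]\rho/2,3\rho/2[$, let $A(f)$ be the cell with slices
$A(f)_y=D(f|_{S_y})$. For a small $\eta>0$ and $1\le j\le n+1$, set
\begin{align*}
f^+&=\rho+\eta a_2,& f^+_j&=\rho+\eta a_1-\frac{j\eta}{2n+4},\\
f^-&=\rho+\eta b_2,& f^-_j&=\rho+\eta b_1-\frac{j\eta}{2n+4}.
\end{align*}
By \eqref{eq:ab}, one has $f^-\le f^+$ and $f_j^-\le f_j^+$, as well as
\begin{equation}\label{eq:ineq}
f^-<f^+_j,\qquad f^-_j<f^+,\qquad f^+_{j+1}<f^+_j,\qquad f^-_{j+1}<f^-_j.
\end{equation}
All these functions tend to $\rho$ in the $C^1$ topology as $\eta\to0$. So,
for $\eta$ small,
\begin{equation}\label{eq:rimU}
\Lambda(f_j^\pm|_{S_c},\,S_c\cap\supp\chi_1)\subset U
\quad\text{for all $c\in X$ and all $j$.}
\end{equation}

Let $\shl=\kk_{A(f^+)\setminus A(f^-)}$. A non-zero covector $(\xi,\zeta)$ of
$\Ss(\shl)$ is an inward conormal of $A(f^+)$ or $A(f^-)$ at a boundary point
whose direction $\theta$ lies in $\supp\chi_2$. For $\eta$ small,
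\eqref{eq:geod} shows that $\xi$ and $\zeta$ are non-zero and that the ray of
$-\zeta$ is uniformly close to $\theta$, hence outside $Z$. By
\eqref{eq:comp},
\begin{equation}\label{eq:null}
\Si(\shl\circ F)=\emptyset\quad\text{for all }F\in\shf.
\end{equation}
We fix such an $\eta$.

If $f'<f$, the compact set $A(f')$ lies in the interior of $A(f)$. Hence
there is $\delta\in\,]0,\rho/4[$ such that, for each inequality $f'<f$ of
\eqref{eq:ineq},
\begin{equation}\label{eq:mesh}
A(f)_y\text{ contains the $\delta$-neighborhood of }A(f')_{y'}
\text{ if }\dist(y,y')\le\delta.
\end{equation}

\smallskip\noindent
(b) \emph{The cell complex.} Cover $X$ by finitely many closed sets $T_\nu$
of diameter at most $\delta$, no $n+2$ of which have a common point. For a
non-empty set $I$ of indices with
$T_I=\bigcap_{\nu\in I}T_\nu\ne\emptyset$, choose $c_I\in T_I$. Let
$W^\flat$ be the cochain complex of the nerve, with one basis vector $I$ in
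degree $|I|-1$ for each such set. We give $I$ the cell
$\Delta\cap(X\times T_I)$. Then $|W^\flat|$ is the \v Cech resolution of
$\kk_\Delta$.

Let $P=\kk[z]$, and define $\lambda$ by $(1-\lambda)q=(q-q(0))/z$. The map
$1-\lambda$ is surjective and its kernel consists of the constants. Therefore,
with $N=2$,
$$\ell_0\colon R(P,\lambda)\to\kk,\qquad q_1e_1+q_2e_2\mapsto q_1(0),$$
is a quasi-isomorphism. Set $W=R(P,\lambda)\otimes W^\flat$ and
$\ell=\ell_0\otimes1\colon W\to W^\flat$. We assign cells as follows:
\begin{align*}
Pe_1\otimes I&:\ A(f^+_{|I|})_{c_I}\times T_I,&
Pe_2\otimes I&:\ A(f^+)\cap(X\times T_I),\\
Pv_1\otimes I&:\ A(f^-_{|I|})_{c_I}\times T_I,&
Pv_2\otimes I&:\ A(f^-)\cap(X\times T_I).
\end{align*}
By \eqref{eq:mesh}, the components of the differential from $e_1$ to $v_2$
and from $e_2$ to $v_1$ are strict. So are the \v Cech components between
summands of type $e_1$, and those between summands of type $v_1$. Hence $W$
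is a cell complex with the following blocks:
\begin{itemize}
\item the lenses $[Pe_1\to Pv_1]\otimes I$, whose rims lie in $U$ by
\eqref{eq:rimU};
\item the single block $[Pe_2\to Pv_2]\otimes W^\flat$, whose complex of
sheaves is quasi-isomorphic to $\shl\otimes P$, so that \eqref{eq:null}
applies to it.
\end{itemize}
For $y\in T_I$, the slice at $y$ of each of the four cells above contains
$B(y,\rho/4)$ and is contained in $B(y,2\rho)$. In particular $\ell$ is
strict. Proposition \ref{pro:limit} now provides $K$ and
$\shk\to|W^\flat|\simeq\kk_\Delta$, and (i) holds.

\smallskip\noindent
(c) \emph{The cone.} Let $\shc$ be the cone of $\shk\to\kk_\Delta$. It is
supported in $\{\dist\le2\rho\}$. The map
$W(y)=R(P,\lambda)\otimes W^\flat(y)\to W^\flat(y)$ is a quasi-isomorphism,
so Proposition \ref{pro:limit} (iii) gives
\begin{equation}\label{eq:acyclic}
\RG(X;\shc_y)\simeq0\quad\text{for all }y\in X.
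\end{equation}

The stalk of $K_{5\rho}\circ\shc$ at $(x,y)$ is
$\RG(\overline B(x,5\rho);\shc_y)$. If $\dist(x,y)\le3\rho$, this ball
contains the support of $\shc_y$, and the stalk vanishes. Thus
$K_{5\rho}\circ\shc$ and $\shc$ have disjoint supports, and the morphism
$K_{5\rho}\circ\shc\to\shc$ is zero. Consequently the cone $C=\shc\circ F$ of
$G\to F$ satisfies $\tau_{5\rho}(C)=0$. This proves (ii), since $\tau_\eps$
factors through $\tau_{5\rho}$.

One has $\Si(C)\subset Z\cup K\subset U$. If $\dist(x,\pi(Z))\ge\eps$, then
$C$ has locally constant cohomology near $\overline B(x,5\rho)$. The zero
morphism $\tau_{5\rho}(C)$ is then an isomorphism on the stalks at $x$, so
$C_x\simeq0$. Finally, \eqref{eq:acyclic} means $Rq_{2!}\shc\simeq0$, and the
projection formula gives $\RG(X;C)\simeq0$. This proves (iii).
\end{proof}

\section{Topology of truncated microsupports}

We begin with a lower bound, which shows that the dimension $n-1$ in
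Theorem \ref{th:approx} cannot be lowered. The reduction to the support of a
section is taken from the proof of \cite[Theorem 4.1]{KMS2}. The use of
nearest points is familiar in variational analysis; compare \cite{DIL}.

\begin{proposition}\label{pro:measure}
Let $F\in D^b(\kk_X)$ and $k\in\Z$. If an open set $V\subset S^*X$ meets
$\Si_k(F)$, then $\Hm^{n-1}(V\cap\Si_k(F))>0$. In particular, $\Si_k(F)$ and
$\Si(F)$ have no isolated points.
\end{proposition}

\begin{proof}
We may replace $k$ by the least integer for which $V$ meets $\Si_k(F)$. After
shrinking $V$ around a point of the intersection and replacing $F$ by a
microlocally isomorphic object, we may assume that $F\in D^{\ge k}(\kk_X)$.
Then
$$H^k_{\{\varphi\ge0\}}(F)_x\simeq\Gamma_{\{\varphi\ge0\}}(H^k(F))_x$$
for all $\varphi$. So there are a point $x$, a smooth function $\varphi$
vanishing at $x$ with $\R_{>0}\,d\varphi(x)\in V$, and a section of $H^k(F)$
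near $x$ whose support $S$ contains $x$ and lies in $\{\varphi\ge0\}$.

We work in a small chart with its Euclidean norm. Let $\nu$ be the unit
vector in the direction of $d\varphi(x)$. For a small $t>0$, the point $x$ is
the unique point of $S$ nearest to $z_0=x-t\nu$. If $z$ is close to $z_0$,
any point $x'$ of $S$ nearest to $z$ is close to $x$. The test function
$\|\cdot-z\|^2-\|x'-z\|^2$ shows that the ray of $(x';x'-z)$ belongs to
$E=V\cap\Si_k(F)$.

Hence the image of $E\times\,]0,2t[$ under the smooth map
$(x',\xi,t')\mapsto x'-t'\xi/\|\xi\|$ is a neighborhood of $z_0$. If
$\Hm^{n-1}(E)$ were zero, this image would have Lebesgue measure zero.
\end{proof}

\begin{proposition}\label{pro:cantor}
Let $U$ be a non-empty open subset of $S^*X$. There is $G\in D^b(\kk_X)$,
with cohomology in degrees $0$ and $1$, such that $\Si(G)$ is a Cantor set of
Hausdorff dimension $n-1$ contained in $U$, and $\Si_0(G)\neq\emptyset$.
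\end{proposition}

\begin{proof}
Take for $Y$ a point. Choose a small geodesic ball $\overline B(c,r)$ having
an outward normal in $U$. Let $f^-=r$ and $f^+=r+\beta$, where $\beta\ge0$ is
a non-zero bump function on $S_c$. We choose $\beta$ so small, and with so
small a support near the direction of this normal, that the lens
$W=[\kk\to\kk]$ of degree $0$ defined by $f^\pm$ has its rim in $U$.

Take $\delta>0$ less than $r$ and $\max\beta$, and let $W^\flat$ be the lens
defined by $f^\pm-\delta$. The identity is a strict morphism
$W\to W^\flat$. Proposition \ref{pro:limit}, with $\shf=\{\kk\}$, gives a
factorization $|W|\to G\to|W^\flat|$. Here $G$ has cohomology in degrees $0$
and $1$, and $\Si(G)$ lies in a totally disconnected compact subset of $U$ of
Hausdorff dimension at most $n-1$.

On $X\setminus D(f^-)$, the sheaf $H^0|W|$ equals $\kk_{D(f^+)}$. Let $s$ be
the image in $H^0(G)$ of its section $1$. At a point of
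$D(f^+-\delta)\setminus D(f^-)$ the image of $s$ in $H^0|W^\flat|$ is
non-zero, so $s\ne0$. The function $\dist(c,\cdot)$ attains its maximum on
$\supp s$, at a point $x\in D(f^+)\setminus D(f^-)$. With
$\varphi=\dist(c,x)-\dist(c,\cdot)$, the germ of $s$ is a non-zero element of
$H^0_{\{\varphi\ge0\}}(G)_x$. Thus $\Si_0(G)\ne\emptyset$, and
Proposition \ref{pro:measure} completes the proof.
\end{proof}

We use the following theorem of Bryant \cite{Br}, which refines that of
McMillan \cite{Mc}. Let $m\ge5$, and let $C,C'\subset\R^m$ be Cantor sets
whose complements are uniformly locally simply connected. Then every
homeomorphism $C\to C'$ which moves points by less than $\delta$ extends to a
homeomorphism of $\R^m$ which moves points by less than $\delta$ and is the
identity outside the $\delta$-neighborhood of $C$.

\begin{lemma}\label{lem:tame}
The complement of a compact set $C\subset\R^m$ with $\Hm^{m-2}(C)=0$ is
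uniformly locally simply connected. In particular, for $n\ge3$, Bryant's
theorem applies to Cantor sets of Hausdorff dimension at most $n-1$ in
$\R^{2n-1}$.
\end{lemma}

\begin{proof}
It is enough to show that, for every open ball $B$, each loop in
$B\setminus C$ contracts in $B\setminus C$. We may assume that the loop is the
boundary of a smooth map $u$ from the closed disc $\mathbb D$ to $B$. The set
$C-u(\mathbb D)$ is a Lipschitz image of $C\times\mathbb D$, so it has
Lebesgue measure zero. For a small vector $v$ outside this set, $u+v$ takes
its values in $B\setminus C$, and its boundary is homotopic there to the given
loop. For the last assertion, note that $n\ge3$ gives $2n-1\ge5$ and
$n-1<2n-3$.
\end{proof}

\begin{theorem}[Microsupports up to homeomorphism]\label{th:main}
Assume that $\dim X\ge3$. Let $Z_0\subset Z_1\subset\cdots\subset Z_r$ be
closed subsets of $S^*X$. The following conditions are equivalent.
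\begin{enumerate}
\item None of the $Z_k$ has an isolated point.
\item There are a homeomorphism $h$ of $S^*X$ and $F\in D^b(\kk_X)$ such that
$$\Si_k(F)=h(Z_k)\quad(0\le k\le r),\qquad\Si(F)=h(Z_r).$$
\end{enumerate}
When they hold, $h$ can be chosen to move points by less than any given
$\eps>0$, and $F$ can be chosen with cohomology in degrees $0,\dots,r+1$.
\end{theorem}

\begin{proof}
Proposition \ref{pro:measure} shows that (ii) implies (i). Assume (i). We may
suppose that $Z_r\ne\emptyset$.

Choose a countable set $Q\subset S^*X$ such that $Q\cap Z_k$ is dense in
$Z_k$ for every $k$. Choose pairs $(k_i,V_i)_{i\ge1}$ such that, for each
$k$, the $V_i$ with $k_i=k$ form a basis of non-empty relatively open subsets
of $Z_k$. We construct by induction homeomorphisms $h_0=\id,h_1,\dots$ of
$S^*X$, Cantor sets $C_i\subset V_i\setminus Q$, and objects $G_i$ as in
Proposition \ref{pro:cantor}, such that
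\begin{equation}\label{eq:hC}
h_j(C_i)=\Si(G_i)\quad\text{for }j\ge i.
\end{equation}

Suppose this done up to $i-1$. Take $z\in Q\cap V_i$. The point $h_{i-1}(z)$
lies in none of the compact sets $\Si(G_j)$, $j<i$. Choose an open
neighborhood $B$ of it, diffeomorphic to $\R^{2n-1}$ and disjoint from these
sets, such that $B$ and $h_{i-1}^{-1}(B)$ have diameter less than
$2^{-i}\eps$.

The set $B\cap h_{i-1}(V_i)$ is non-empty, locally compact and without
isolated points. It therefore contains a Cantor set $C$ of Hausdorff dimension
$0$ which avoids $h_{i-1}(Q)$. Indeed, it suffices to carry out the usual
dyadic construction with rapidly decreasing balls, avoiding the $j$-th point
of $h_{i-1}(Q)$ at the $j$-th step.

Proposition \ref{pro:cantor} gives $G_i$ with $\Si(G_i)\subset B$. By
Lemma \ref{lem:tame} and Bryant's theorem, some compactly supported
homeomorphism $\psi$ of $B$ sends $C$ onto $\Si(G_i)$. We extend $\psi$ by the
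identity, and set $h_i=\psi h_{i-1}$ and $C_i=h_{i-1}^{-1}(C)$. This completes
the induction.

The uniform distance from $h_i$ to $h_{i-1}$ is less than $2^{-i}\eps$, and so
is the distance from $h_i^{-1}$ to $h_{i-1}^{-1}$. Both sequences converge
uniformly, and their limits are inverse to each other. So $h=\lim h_i$ is a
homeomorphism which moves points by less than $\eps$. By \eqref{eq:hC},
$$\Si(G_i)=h(C_i)\subset h(V_i).$$

Set $F_k=\bigoplus_{k_i=k}G_i$. Its cohomology lies in degrees $0$ and $1$,
and $\Si(F_k)\subset h(Z_k)$ by \eqref{eq:sum}. Whenever $k_i=k$, the closed
set $\Si_0(F_k)$ contains the non-empty subset $\Si_0(G_i)$ of $h(V_i)$. It
therefore contains $h(Z_k)$. Thus $\Si_j(F_k)$ is empty for $j<0$ and equals
$h(Z_k)$ for $j\ge0$. For $F=\bigoplus_{k=0}^rF_k[-k]$ we obtain
$$\Si_j(F)=\bigcup_{k=0}^r\Si_{j-k}(F_k)=h(Z_{\min(j,r)})
\quad\text{for all }j\ge0,$$
which is (ii).
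\end{proof}

\begin{corollary}
Assume that $\dim X\ge3$. A closed subset of $S^*X$ is carried by a
homeomorphism of $S^*X$ onto $\Si(F)$, for some $F\in D^b(\kk_X)$, if and only
if it has no isolated points. In particular, $\Si(F)$ can be a tame Cantor
set, a tame arc or a tame circle.
\end{corollary}

\begin{remark}
By \cite{GV}, the cones over these sets are $\gamma$-coisotropic outside the
zero section. So this property imposes no further topological condition
either. The complexes obtained for $r=0$ have at most two non-zero cohomology
sheaves, and their stalks are not claimed to be finite dimensional. We do not
know whether a single sheaf would suffice.
\end{remark}

On a surface, Proposition \ref{pro:cantor} still produces Cantor sets, but
they are necessarily wild.

\begin{proposition}\label{pro:surface}
Let $X$ be a compact surface and $F\in D^b(\kk_X)$. Assume that for every
$\delta>0$ the set $\Si(F)$ is covered by finitely many pairwise disjoint open
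subsets of $S^*X$, each of diameter less than $\delta$ and homeomorphic to
$\R^3$. Then $\Si(F)=\emptyset$.
\end{proposition}

The covering property is invariant under homeomorphisms of $S^*X$, and it
holds for the middle-third set of a segment in a chart. Hence
Theorem \ref{th:main} fails in dimension two.

\begin{proof}
We use two known results. First, an open subset of a Darboux chart which is
homeomorphic to $\R^3$ is contactomorphic to the standard $\R^3$: it is tight
by \cite{Be}, and the tight contact structure of $\R^3$ is unique by
\cite{El}. Second, let $\phi$ be the time-one map of a contact isotopy of
$S^*X$. By \cite[\S3]{GKS} there is an autoequivalence $\Phi$ of $D^b(\kk_X)$
such that $\Si(\Phi P)=\phi(\Si(P))$, and such that $\Phi P\simeq P$ whenever
$\Si(P)$ avoids the support of the isotopy.

\smallskip\noindent
(a) Set $K=\Si(F)$. Let $N\subset S^*X$ be closed and nowhere dense, and let
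$\delta>0$. We claim that $K$ can be moved off $N$ by a contact isotopy whose
support lies within distance $\delta$ of both $K$ and $N$.

Take a covering as in the statement, fine enough for each member to lie in a
Darboux chart. If a member $O$ meets $K$ and $N$, then $K\cap O$ is compact.
By cutting off a contact dilation of $O\simeq\R^3$, we push $K\cap O$ into a
small neighborhood of a point of $O\setminus N$. This proves the claim.

\smallskip\noindent
(b) Fix $x\in X$. All radii below are less than the injectivity radius. Let
$B_t$ be the open disc of center $x$ and radius $t$, and set
$N_t=\Si(\kk_{B_t})$ and $M_t(P)=H^*(B_t;P)$. If an isotopy is supported away
from $N_t$, then $M_t(\Phi F)\simeq M_t(F)$. Since
$\operatorname{Hom}(\kk_{B_s},\kk_{B_t})=\kk$ for $s\le t$, these
isomorphisms commute with the restriction maps up to non-zero scalars.

Suppose that $s<r$ and that $K$ avoids $N_s\cup N_r$. By (a), we can move $K$
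off the surface $\bigcup_{s\le t\le r}N_t$ by an isotopy supported away from
$N_s\cup N_r$. The microlocal Morse lemma \cite[Corollary 5.4.19]{KS} applies
to $\Phi F$, and it follows that $M_r(F)\to M_s(F)$ is bijective.

\smallskip\noindent
(c) Now let $s<r$ be arbitrary, and let $\delta>0$ be less than $s$ and
$(r-s)/2$. Move $K$ off $N_s\cup N_r$ by an isotopy supported within distance
$\delta/2$ of this set. Then (b) applies to $\Phi F$, while the spaces
$M_{r\pm\delta}$ and $M_{s\pm\delta}$ are unchanged. We conclude that, for
$F$,
\begin{itemize}
\item a class on $B_{r+\delta}$ which vanishes on $B_{s+\delta}$ vanishes on
$B_{r-\delta}$;
\item the restriction to $B_{s-\delta}$ of a class on $B_{s+\delta}$ extends
to $B_{r-\delta}$.
\end{itemize}
Take $r$ slightly larger than a given $a$, and take $s$ and $\delta$ small.
These two properties show that $H^*(\overline B_a;F)\to H^*(F)_x$ is injective
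and surjective. As $x$ is arbitrary, $T_aF\simeq F$ for all small $a>0$, and
\eqref{eq:geod} gives $K\subset g_a(K)$. So every point of $K$ lies on an arc
of a geodesic orbit contained in $K$. But $K$ is totally disconnected, hence
empty.
\end{proof}

Finally, we show that a Cantor set can retain the contact rigidity of the
Legendrian which it replaces.

\begin{corollary}\label{cor:contact}
Let $n\ge3$. Every neighborhood of a fiber of $S^*\R^n$ contains a Cantor set
$K$ with the following properties.
\begin{enumerate}
\item For every closed nowhere dense set $N\subset S^*\R^n$, there are
compactly supported homeomorphisms arbitrarily close to the identity which
move $K$ off $N$.
\item For every smooth function $u$ on $\R^n$ without critical points, no
compactly supported contact isotopy moves $K$ off the $n$-dimensional
submanifold $\{\R_{>0}\,du(x)\,;\ x\in\R^n\}$.
\end{enumerate}
\end{corollary}

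\begin{proof}
Apply Theorem \ref{th:approx}, with a small $\eps$, to a flat torus, a fiber
$Z$ and the skyscraper sheaf $F$ at $\pi(Z)$. The resulting $G$ is supported
in a small ball, so we may regard it as a compactly supported complex on
$\R^n$. One has $\RG(\R^n;G)\simeq\kk$. Set $K=\Si(G)$.

By \cite[Theorem 4.1]{GKS}, property (ii) holds for the microsupport of any
compactly supported complex with non-zero global cohomology. In particular $K$
is not empty, and it is a Cantor set by Proposition \ref{pro:measure}.

For (i), embed $S^*\R^n\simeq\R^{n-1}\times(\R^n\setminus\{0\})$ as an open
subset of $\R^{2n-1}$. Divide $K$ into finitely many small non-empty open and
closed pieces. Map them homeomorphically onto middle-third sets of disjoint
small segments, chosen near the pieces and outside $N$. By
Lemma \ref{lem:tame} and Bryant's theorem, this map extends to the required
homeomorphism.
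\end{proof}

\begin{thebibliography}{KMS2}

\bibitem[ABC]{ABC} G.~Ambrosioni, P.~Biran and O.~Cornea,
\emph{Approximability for Lagrangian submanifolds}, arXiv:2601.12506.

\bibitem[An]{An} L.~Antoine,
\emph{Sur l'hom\'eomorphie de deux figures et de leurs voisinages},
J. Math. Pures Appl. \textbf{86} (1921), 221--325.

\bibitem[AHV]{AHV} M.-C.~Arnaud, V.~Humili\`ere and C.~Viterbo,
\emph{Higher dimensional Birkhoff attractors}, arXiv:2404.00804.

\bibitem[AGIV]{AGIV} T.~Asano, S.~Guillermou, Y.~Ike and C.~Viterbo,
\emph{Regular Lagrangians are smooth Lagrangians}, arXiv:2407.00395.

\bibitem[Be]{Be} D.~Bennequin,
\emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[Br]{Br} J.~L.~Bryant,
\emph{On embeddings of compacta in Euclidean space},
Proc. Amer. Math. Soc. \textbf{23} (1969), 46--51.

\bibitem[DIL]{DIL} D.~Drusvyatskiy, A.~D.~Ioffe and A.~S.~Lewis,
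\emph{The dimension of semialgebraic subdifferential graphs},
Nonlinear Anal. \textbf{75} (2012), 1231--1245.

\bibitem[El]{El} Y.~Eliashberg,
\emph{Classification of contact structures on $\R^3$},
Internat. Math. Res. Notices (1993), 87--91.

\bibitem[EL]{EL} T.~Etg\"u and Y.~Lekili,
\emph{Fukaya categories of plumbings and multiplicative preprojective
algebras}, Quantum Topol. \textbf{10} (2019), 777--813.

\bibitem[Gu]{Gu} S.~Guillermou,
\emph{Sheaves and symplectic geometry of cotangent bundles},
Ast\'erisque \textbf{440} (2023).

\bibitem[GKS]{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira,
\emph{Sheaf quantization of Hamiltonian isotopies and applications to
nondisplaceability problems}, Duke Math. J. \textbf{161} (2012), 201--245.

\bibitem[GV]{GV} S.~Guillermou and C.~Viterbo,
\emph{The singular support of sheaves is $\gamma$-coisotropic},
Geom. Funct. Anal. \textbf{34} (2024); arXiv:2203.12977.

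\bibitem[GVZ]{GVZ} S.~Guillermou, C.~Viterbo and B.~Zhang,
\emph{Density of fibers for the filtered Fukaya category of $T^*N$},
arXiv:2602.21759.

\bibitem[KMS1]{KMS1} M.~Kashiwara, T.~Monteiro Fernandes and P.~Schapira,
\emph{Truncated microsupport and holomorphic solutions of D-modules},
Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 583--599.

\bibitem[KMS2]{KMS2} M.~Kashiwara, T.~Monteiro Fernandes and P.~Schapira,
\emph{Involutivity of truncated microsupports},
Bull. Soc. Math. France \textbf{131} (2003), 259--266; arXiv:math/0205200.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira,
\emph{Sheaves on manifolds}, Grundlehren Math. Wiss. \textbf{292},
Springer, 1990.

\bibitem[KS2]{KS2} M.~Kashiwara and P.~Schapira,
\emph{Persistent homology and microlocal sheaf theory},
J. Appl. Comput. Topol. \textbf{2} (2018), 83--113.

\bibitem[Mc]{Mc} D.~R.~McMillan, Jr.,
\emph{Taming Cantor sets in $E^n$},
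Bull. Amer. Math. Soc. \textbf{70} (1964), 706--708.

\bibitem[PS]{PS} F.~Petit and P.~Schapira,
\emph{Thickening of the diagonal and interleaving distance},
Selecta Math. \textbf{29} (2023).

\end{thebibliography}

\end{document}
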